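\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\wel}{\mathsf{Wel}}
\newcommand{\pathh}{\mathsf{Path}}
\newcommand{\gap}{\mathsf{gap}_{\mathsf{NT}}}
\begin{document}

\title{A Short Proof of the Tight Welfare Bound for\\ Item Pricing in the Highway Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit item pricing in the \emph{highway problem}, where the items are the edges of a path and each buyer wants one subpath. Tan, Teng and Zhao~\cite{TTZ23} proved that some fixed prices always secure $2/3$ of the optimal welfare, however the buyers are ordered and however they break ties, and that $2/3$ is best possible. Their proof combines linear programming duality, total unimodularity and Farkas' lemma with a procedure that builds and repairs three families of demand paths.

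We give a short proof of the same theorem that uses none of these tools. It consists of an explicit formula for prices and one inequality, which is proved by induction along the path.
\end{abstract}

\section{Introduction}

Posting a price on every item is among the simplest ways to run a market. Once the prices are announced, however, the seller controls neither the order in which buyers show up nor the decision of a buyer who is indifferent. It is natural to ask how much welfare she can guarantee under these conditions.

In the \emph{tollbooth problem}, introduced by Guruswami et al.~\cite{GHK05}, the items are the edges of a graph, and each buyer has a value for receiving all edges of one particular path. We consider the \emph{highway problem}, in which the graph is itself a path. Every edge can be sold once. The \emph{competitive ratio} of an instance is its optimal welfare divided by the largest welfare that item prices can guarantee against an adversarial arrival order.

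A seller who decides for the indifferent buyers loses nothing on a path~\cite{CS08,CDH17}. Tan, Teng and Zhao~\cite{TTZ23} showed that when the buyers decide for themselves, the worst competitive ratio is exactly $3/2$. The purpose of this paper is to prove their theorem in a simpler way.

\subsection{Our Results and Techniques}

\paragraph{Competitive Ratio for Path Graphs.}
We prove the following statement from first principles. It is Result~1 (Theorems~3.2 and~3.3) of~\cite{TTZ23}. That paper also has results on trees, general graphs and resource augmentation, which we do not revisit.

\begin{result}
Every instance of the highway problem has item prices that yield at least $2/3$ of the optimal welfare, for all arrival orders and all tie-breaking decisions of the buyers. The constant $2/3$ cannot be increased.
\end{result}

The work lies in the first sentence. Say that a vertex \emph{splits} a subpath if cutting the subpath at that vertex does not lower its optimal welfare. We first show that a subpath split by at most one inner vertex can be priced with no loss (Lemma~\ref{lem:block}). The prices are differences of prefix optima, after each prefix optimum is multiplied by $1-\eps$ or $1+\eps$.

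Next, let $O(x)$ be the optimal welfare to the left of vertex $x$, and let $W(x)$ be the welfare that prices can guarantee there. We show that
\[
W(a-1)+W(b-1)+W(b)\ \ge\ O(a)+O(b)\qquad\text{whenever } a<b
\]
(Lemma~\ref{lem:three}). The induction step replaces $b$ by the nearest splitting vertex to its left other than $a$. At the right end of the path the inequality gives $3W\ge 2O$.

\paragraph{Comparison with the earlier proof.}
The only earlier proof that we know of is the one in~\cite{TTZ23}. We owe to it the example for the lower bound and the plan behind the upper bound: perturb dual prices on short blocks, separate the blocks by edges of infinite price, and average over three pricings that together collect the optimum twice.

The two proofs differ in how the plan is carried out. To price a block, \cite{TTZ23} uses the integrality of the allocation LP, chooses a suitably positive dual solution, and deduces that a good perturbation exists from Farkas' lemma and total unimodularity. Here the prices are written down. To choose the blocks, \cite{TTZ23} starts from an optimal allocation with the most winners, deals two copies of it into three families, and repairs the families by a case analysis, checking that no repair spoils an earlier one. Here the displayed inequality replaces that entire construction.

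\subsection{Other Related Work}

\paragraph{Pricing with tie-breaking power.}
That the optimal welfare is attainable on a path when the seller breaks ties is due to Cheung and Swamy~\cite{CS08} and Chawla et al.~\cite{CDH17}. Chawla, Miller and Teng~\cite{CMT19} study bundle prices for intervals and paths when the values are random.

\paragraph{Pricing without tie-breaking power.}
For gross-substitutes buyers, Cohen-Addad et al.~\cite{CEFF16} and Paes Leme and Wong~\cite{PW20} showed that ties can be removed from Walrasian prices when the optimal allocation is unique. Lemma~\ref{lem:block} is in the same spirit. D\"urr, Mari and Schmidt-Kraepelin~\cite{DMS23} study adversarial arrivals of buyers who have equal values and each want two items. See Teng and Wang~\cite{TW26} for a recent discussion of tie-breaking in online resource allocation.

\paragraph{Dynamic programming on a line.}
The prefix optima are the table of the textbook algorithm for weighted interval scheduling~\cite[Section~6.1]{KT06}, and reading such a table as a dual solution is standard. Keeping two pointers and always moving the one that lags, as our induction does, is familiar from algorithms for disjoint paths in acyclic digraphs~\cite{PS78,FHW80}. Our proof does not invoke any result of the papers cited.

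\subsection{Organization}
Section~\ref{sec:model} fixes the model and the notation. Section~\ref{sec:path} proves the upper bound on the competitive ratio, and Section~\ref{sec:future} raises two questions. The short verification of the lower bound is in Appendix~\ref{apd:lower}.

\section{Our Model}\label{sec:model}

The graph is a path on the vertices $0,1,\ldots,m$. We write $[s,t]$ for the subpath from $s$ to $t$, and $e_i=[i-1,i]$ for the $i$-th edge. There are $n$ buyers. Buyer $j$ demands a subpath $Q_j=[s_j,t_j]$ with $s_j<t_j$, and has a real value $v_j>0$ for it. The seller knows all of this. An \emph{allocation} is a set of buyers with edge-disjoint paths, and its \emph{welfare} is the sum of their values. The largest welfare of an allocation is denoted by $\opt$.

The seller posts a price in $[0,\infty]$ on each edge, and the \emph{cost} of a subpath is the total price of its edges. The buyers then come one at a time. A buyer who finds one of her edges sold leaves. Otherwise she buys her path if its cost is below her value, leaves if it is above, and may do either if the two are equal. The \emph{worst-case welfare} of the prices is the least welfare that can result, over all orders and all such decisions. Let $\wel$ be its maximum over all prices, which is attained because there are finitely many allocations. Following~\cite{TTZ23}, we let $\gap(\pathh)$ be the supremum of the competitive ratio $\opt/\wel$ over all instances with at least one buyer.

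To avoid boundary cases, we continue the path through all the integers, using edges that nobody demands. For $a\le b$, where $a=-\infty$ is allowed, let $\opt(a,b)$ and $\wel(a,b)$ be the two quantities above for the instance that keeps only the buyers with $Q_j\subseteq[a,b]$. We abbreviate
\[
O(x)=\opt(-\infty,x),\qquad W(x)=\wel(-\infty,x).
\]
Thus $O(x)=W(x)=0$ for $x\le 0$, while $O(x)=\opt$ and $W(x)=\wel$ for $x\ge m$.

Allocations on adjacent subpaths can be combined, so
\begin{equation}\label{eq:opt}
\opt(a,b)\ \ge\ \opt(a,x)+\opt(x,b)\qquad\text{for } a\le x\le b.
\end{equation}
Prices can be combined if we give up an edge between the two subpaths:
\begin{equation}\label{eq:wel}
W(b)\ \ge\ W(c-1)+\wel(c,b)\qquad\text{for } c\le b.
\end{equation}
Indeed, put price $\infty$ on the edge $[c-1,c]$ and use the best prices on either side of it. No buyer who needs this edge will buy, and the buyers on the two sides do not affect each other. The case $c=b$ shows that $W$ is nondecreasing.

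\section{Competitive Ratio for Path Graphs}\label{sec:path}

\subsection{Warm up: Path Graphs with Tie-Breaking Power}

We begin with the known case~\cite{CS08,CDH17} in which the seller breaks ties. It is not needed later, but it shows where our prices come from.

Give the edge $e_i$ the price $O(i)-O(i-1)\ge0$. Then $Q_j$ costs $O(t_j)-O(s_j)$, which is at least $v_j$ by~\eqref{eq:opt}. If $j$ belongs to an optimal allocation, then
\[
O(t_j)+\opt(t_j,m)\ \le\ \opt\ \le\ O(s_j)+v_j+\opt(t_j,m),
\]
so her cost is exactly $v_j$. The seller therefore obtains $\opt$ by fixing an optimal allocation, letting its members buy, and turning away all other indifferent buyers.

\subsection{Path Graphs without Tie-Breaking Power}

From now on the buyers break the ties. The lower bound is given by the instance of~\cite{TTZ23} shown in Table~\ref{tab:example}, which we check in Appendix~\ref{apd:lower}.

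\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$j$ & $1$ & $2$ & $3$ & $4$\\
\hline
$Q_j$ & $[0,1]$ & $[2,3]$ & $[0,2]$ & $[1,3]$\\
\hline
$v_j$ & $1$ & $1$ & $2$ & $2$\\
\hline
\end{tabular}
\caption{The tight instance of~\cite{TTZ23}, with $m=3$.}\label{tab:example}
\end{table}

\begin{theorem}[\cite{TTZ23}]\label{thm:lower}
$\gap(\pathh)\ge 3/2$.
\end{theorem}

Our main task is to prove the matching upper bound.

\begin{theorem}[\cite{TTZ23}]\label{thm:upper}
$\gap(\pathh)\le 3/2$.
\end{theorem}

The proof is organized around the equality case of~\eqref{eq:opt}.

\begin{definition}
A vertex $x$ of $[a,b]$ \emph{splits} $[a,b]$ if $\opt(a,b)=\opt(a,x)+\opt(x,b)$. In particular, the endpoints of a subpath split it.
\end{definition}

\begin{observation}\label{obs:split}
If $x$ splits $[a,b]$, and $y$ splits $[a,x]$ or $[x,b]$, then $y$ splits $[a,b]$.
\end{observation}

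\begin{proof}
If $y$ splits $[a,x]$, then by~\eqref{eq:opt},
\[
\opt(a,b)=\opt(a,y)+\opt(y,x)+\opt(x,b)\le\opt(a,y)+\opt(y,b)\le\opt(a,b).
\]
The other case is symmetric.
\end{proof}

The first lemma describes subpaths on which nothing is lost. We prove it at the end of this subsection.

\begin{lemma}\label{lem:block}
Let $c<b$ be integers. If at most one vertex strictly between $c$ and $b$ splits $[c,b]$, then $\wel(c,b)=\opt(c,b)$.
\end{lemma}

The second lemma puts such subpaths together. One may think of its left side as three pricings under construction from right to left, with $a-1$, $b-1$ and $b$ marking how much of the path each can still use.

\begin{lemma}\label{lem:three}
For all integers $a<b$,
\[
W(a-1)+W(b-1)+W(b)\ \ge\ O(a)+O(b).
\]
\end{lemma}

\begin{proof}
We use induction on $b$. For $b\le0$ the right side is $0$. For $b\ge1$, let $c$ be the largest integer such that $c<b$, $c\ne a$, and $c$ splits $(-\infty,b]$. It exists because every $c\le 0$ splits $(-\infty,b]$.

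By Observation~\ref{obs:split}, a vertex that splits $[c,b]$ also splits $(-\infty,b]$. By the choice of $c$, the only such vertex strictly between $c$ and $b$, if any, is $a$. Lemma~\ref{lem:block} now gives $\wel(c,b)=\opt(c,b)=O(b)-O(c)$, so by~\eqref{eq:wel},
\[
W(b)\ \ge\ W(c-1)+O(b)-O(c).
\]
The integers $a$ and $c$ are distinct and smaller than $b$, so the induction hypothesis applies to them, taken in increasing order. Since $W(\max\{a,c\})\le W(b-1)$, it yields
\[
W(a-1)+W(c-1)+W(b-1)\ \ge\ O(a)+O(c).
\]
Adding the last two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:three} with $a=m$ and $b=m+1$ gives
\[
3\,\wel\ \ge\ W(m-1)+W(m)+W(m+1)\ \ge\ 2\,\opt.\qedhere
\]
\end{proof}

We are left with Lemma~\ref{lem:block}.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Only buyers with $Q_j\subseteq[c,b]$ take part, and no prices can yield more than $\opt(c,b)$. Let $T$ be the set of vertices that split $[c,b]$. For $c\le y\le b$ and a small $\eps\in(0,1)$, put
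\[
f(y)=\opt(c,y),\qquad
P(y)=\begin{cases}(1-\eps)f(y)&\text{if } y\in T,\\ (1+\eps)f(y)&\text{if } y\notin T.\end{cases}
\]
Give the edge $[y-1,y]$ the price $P(y)-P(y-1)$, so that a subpath $[s,t]$ costs $P(t)-P(s)$.

\textbf{Step 1. Who wants to buy.}
Let $[s,t]$ be a buyer's path and $v$ her value, or let $[s,t]$ be a single edge and $v=0$. By~\eqref{eq:opt} we have $f(t)-f(s)\ge\opt(s,t)\ge v$, so one of the following holds.
\begin{enumerate}
\item[(i)] $f(t)-f(s)>v$. Then the cost exceeds $v$ if $\eps$ is small enough. There are finitely many buyers and edges, so one $\eps$ works for all of them.
\item[(ii)] $f(t)-f(s)=v$ and $t\notin T$. Then the cost is at least $(1+\eps)f(t)-(1+\eps)f(s)=(1+\eps)v$.
\item[(iii)] $f(t)-f(s)=v$ and $t\in T$. Then $s$ splits $[c,t]$, so $s\in T$ by Observation~\ref{obs:split}, and the cost is $(1-\eps)v$.
\end{enumerate}
For edges, this shows that all prices are nonnegative. For buyers, it shows that those in cases (i) and (ii) never buy, while those in case (iii) buy whenever their path is available. Call the latter buyers \emph{active}.

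\textbf{Step 2. What is sold.}
By assumption, $T$ cuts $[c,b]$ into one or two \emph{pieces}. Give a piece $[s,t]$ the weight $f(t)-f(s)$. The weights add up to $\opt(c,b)$. Moreover, the weight of $[s,t]$ equals $\opt(s,t)$, because either $s=c$, or $t=b$ and $s\in T$. By (iii), the path of an active buyer is a union of pieces, and her value is their total weight. It therefore suffices to show that every piece of positive weight is sold.

Let $[s,t]$ be such a piece, and let $j$ be a buyer in an optimal allocation of $[s,t]$. No path of this allocation has $s_j$ or $t_j$ as an inner vertex, so both vertices split $[s,t]$. By Observation~\ref{obs:split} they lie in $T$, which forces $Q_j=[s,t]$. Hence $v_j=\opt(s,t)=f(t)-f(s)$, and $j$ is active. When she arrives, either the whole piece has already been sold or she buys it.
\end{proof}

\section{Future Work}\label{sec:future}

Our induction relies on the fact that a single edge separates a prefix from the rest of the path. On trees, the bounds of~\cite{TTZ23} leave a gap between $3/2$ and $7$, and one may ask whether an inequality like Lemma~\ref{lem:three} for rooted subtrees can narrow it. A second question is whether the argument extends to a path whose edges have several copies each, when the optimum may also use all the copies.

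\appendix

\section{Missing Details from Section~\ref{sec:path}}\label{apd:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In Table~\ref{tab:example}, each of the pairs $\{1,4\}$ and $\{2,3\}$ partitions the three edges and has welfare $3$. Every other allocation has welfare at most $2$. Suppose that some prices have worst-case welfare greater than $2$, so that every run serves one of the two pairs.

The three prices then add up to at most $3$. Hence each pair has a member whose cost is at most her value. If she comes first and buys, her partner must be served as well. So all four buyers have cost at most their value. But then buyers $1$ and $2$ may come first and both buy, which leaves welfare $2$, a contradiction. Thus $\opt=3$ and $\wel\le2$.
\end{proof}

\end{document}
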